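\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{release}{Release Lemma}
\newtheorem*{syndrome}{Syndrome Lemma}
\newtheorem*{smoothing}{Smoothing Lemma}
\newtheorem*{descent}{Descent Lemma}
\newtheorem*{compression}{Compression Theorem}
\newtheorem*{main}{Explicit Disperser Theorem}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\df}{def}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\bits}{\{0,1\}}

\title{Nearly optimal dispersers for nearly quadratic lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How short can an efficiently computed list of candidate descriptions be? Without a time limit the answer is quadratic in the input length $n$, while the best published polynomial-time list has size $n^{6+\delta}$. We reach the quadratic exponent at logarithmic precision. For every $\delta>0$, a polynomial-time list of size $O(n^{2+\delta})$ contains all but the last $O(\log n)$ bits of a description which is optimal up to an additive constant. Muchnik's Conditional Complexity Theorem likewise holds with a polynomial-time encoder and $(2+\delta)\log n$ bits of advice. The number $2$ cannot be lowered in either statement. Both follow from our main result, an explicit disperser with degree $O(n^{1+\delta})$ and entropy loss $O(\log n)$ for every entropy threshold. The same method gives dispersers of polynomial degree with entropy loss $\delta\log n+O(1)$.
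\end{abstract}

\section{The price of short time}

No algorithm finds shortest descriptions, but an algorithm can list a few candidates of which one is shortest up to an additive constant. For strings of length $n$, quadratically many candidates are necessary and sufficient \cite{BMVZ}. Teutsch \cite{Teu} showed that polynomial time suffices for a list of size $n^{7+\delta}$, and Zimand \cite{Zim} reduced this to $n^{6+\delta}$. The extra length comes from replacing random bipartite graphs with explicit dispersers.

A disperser has two costs, its degree and its entropy loss. A random graph on $n$-bit strings has degree $O(n)$ and loss $O(1)$. We show that an explicit graph can bring either the logarithm of the degree or the loss within $\delta\log n$ of these values while the other remains $O(\log n)$. For every entropy threshold and every $\delta>0$, our Explicit Disperser Theorem provides
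\begin{itemize}
\item degree $O(n^{1+\delta})$ with entropy loss $O(\log n)$, and
\item degree $\poly(n)$ with entropy loss $\delta\log n+O(1)$.
\end{itemize}
The first graph determines the exponent for polynomial-time lists when the decoder may receive $O(\log n)$ bits of advice, as it does in Muchnik's theorem. The exponent is $2$, the same as without a time limit (Corollaries~\ref{cor:muchnik} and~\ref{cor:list}, Theorem~\ref{thm:lower}). We do not settle the exponent for lists of complete descriptions.

Sections~\ref{sec:conv} and~\ref{sec:prior} fix notation and review earlier work. Section~\ref{sec:tools} prepares three operations, each using at most a constant number of random bits, and Section~\ref{sec:comp} assembles them into a compressor. Section~\ref{sec:main} derives the dispersers and lists, and Section~\ref{sec:lower} gives the lower bound.

\section{Conventions for complexity and seeded procedures}\label{sec:conv}

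Logarithms are binary. We fix a standard machine $U$: for each machine $M$ there is a string $\pi$ with $U(\pi p,z)=M(p,z)$, and the simulation has polynomial overhead. As usual, $C(a\mid z)$ is the least length of a $p$ with $U(p,z)=a$, and $C^t(a\mid z)$ is the same quantity with time limit $t$. The \emph{deficiency} of $a$ is
\[
\df(a\mid z)=|a|-C(a\mid z)\ge -O(1).
\]
We use three standard facts about strings $a,b$ of length $O(n)$ and an arbitrary condition $z$ \cite{LV}.
\begin{itemize}
\item \emph{Chain rule.} $C(ab\mid z)=C(a\mid z)+C(b\mid a,z)\pm O(\log n)$. The same therefore holds for deficiency.
\item \emph{Images.} If $b$ is computable from $a$ and $O(\log n)$ further bits, then $C(a\mid b,z)=C(a\mid z)-C(b\mid z)\pm O(\log n)$.
\item \emph{Counting.} Fewer than $2^t$ strings have complexity below $t$ given $z$, and they can be enumerated from $z$ and $t$. Conversely, if $a$ lies in a set $S$ which is enumerable from $z$ and $O(\log n)$ bits, then $C(a\mid z)\le\log|S|+O(\log n)$.
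\end{itemize}
Hidden constants may depend on parameters declared constant, but never on the strings, the condition, or the entropy threshold.

We identify a bipartite graph of left degree $D$ with a map $\Gamma\colon\bits^n\times[D]\to\bits^m$ and call its second argument the \emph{seed}. A family of graphs is \emph{explicit} if one polynomial-time algorithm evaluates all of them. The graph is a $(k,\epsilon)$-\emph{disperser} if every set of $2^k$ inputs has at least $(1-\epsilon)2^m$ neighbors. Its \emph{entropy loss} is $k+\log D-m$. The graph is a $k\to_\epsilon k'$ \emph{condenser} if, for every set of $2^k$ inputs, its output on a uniform member and a uniform seed is within statistical distance $\epsilon$ of a distribution with all probabilities at most $2^{-k'}$. When $k'=m$ it is a $(k,\epsilon)$-\emph{extractor}, and in particular a $(k,\epsilon)$-disperser.

A \emph{procedure} is a polynomial-time algorithm which uses logarithmically many random bits, again called its seed. It is \emph{bounded} if it uses a constant number of them. Probabilities and expectations refer to the seed alone, with the input and the condition fixed. The rule for images applies to every string that a procedure computes along the way. Assertions about procedures are meant for sufficiently long inputs.

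\section{Earlier and related results}\label{sec:prior}

Muchnik \cite{Muc} proved that for all $x$ and $y$ there is a string $p$ of length $C(x\mid y)$ such that both $C(p\mid x)$ and $C(x\mid p,y)$ are $O(\log|x|)$. Musatov, Romashchenko, and Shen \cite{MRS} recast the proof in terms of online matching. Bauwens, Makhlin, Vereshchagin, and Zimand \cite{BMVZ} made the encoder efficient and introduced short lists. In the versions which follow from \cite{Teu} and \cite{Zim}, the encoder takes $(7+\delta)\log n$ and $(6+\delta)\log n$ advice bits, respectively, and the decoder takes $O(1)$. Bauwens and Zimand \cite{BZ} replace the encoder's advice with a target length and random bits, at an overhead of $O(\log^2n)$.

For constant $\epsilon$, nontrivial dispersers need degree $\Omega(n-k)$, and random graphs attain this degree with constant loss \cite{RT}. Explicit constructions have followed two lines. The first allows polynomial degree and reduces the loss. After work of Saks, Srinivasan, and Zhou \cite{SSZ} and Ta-Shma \cite{Ta}, it led to the loss $3\log n+O(1)$ of Ta-Shma, Umans, and Zuckerman \cite{TUZ}. Teutsch \cite{Teu} sketches a degree bound of $n^{2+\delta}$ for a variant of their graph. The second line keeps the degree nearly linear \cite{TZS,SU,Zuc}. Shaltiel and Umans output $k/\poly(\log n)$ bits with degree $n^{1+\delta}$, and Zuckerman outputs any constant fraction of $k$ with degree $O(n)$ when $k=\Omega(n)$. At $k=n/2$, for example, all published constructions of degree $n^{1+\delta}$ known to us lose $n^{\Omega(1)}$ bits.

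Several ideas below are borrowed. Taking a seed from a later part of the input is due to Nisan and Zuckerman \cite{NZ}, and guessing where to split the input appears in \cite{SSZ,Ta}. Repeated extraction comes from Wigderson and Zuckerman \cite{WZ}, the Smoothing Lemma adapts Goldreich and Wigderson \cite{GW}, and the basic step of the Syndrome Lemma is an averaged form of the condensers in \cite{BKSSW,Zuc}. We translate graph properties into complexity bounds as Buhrman, Fortnow, and Laplante do \cite{BFL}. The Descent Lemma repairs old errors at all scales simultaneously, in the manner of the sorting network of Ajtai, Koml\'os, and Szemer\'edi \cite{AKS}.

\section{Condensing tools}\label{sec:tools}

We import the following graphs. Their degrees may be taken to be powers of two.

\begin{theorem}\label{thm:known}
There are explicit graphs on $N$-bit inputs of each of these kinds.
\begin{enumerate}
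\item[(a)] \cite{GUV} For constant $\alpha>0$, any $1\le\kappa\le N$, and any $\epsilon>0$: a graph of degree $D=O((N\kappa/\epsilon)^{1+1/\alpha})$ and output length at most $(1+\alpha)\kappa+2\log D$ which is a $\kappa'\to_\epsilon\kappa'$ condenser for all $\kappa'\le\kappa$.
\item[(b)] \cite{GUV} For any $\kappa\le N$ and $\epsilon>0$: a $(\kappa,\epsilon)$-extractor of degree $\poly(N/\epsilon)$ and output length $\lceil\kappa/2\rceil$.
\item[(c)] \cite{TUZ} For any $\kappa\le N$: a $(\kappa,1/2)$-disperser of degree $\poly(N)$ and entropy loss $O(\log N)$.
\item[(d)] \cite{Raz}, see also \cite{Zuc}. For constant $\rho,\beta,\epsilon\in(0,1)$: a $\lceil\rho N\rceil\to_\epsilon(1-\beta)m$ condenser of constant degree and output length $m=\Omega(N)$.
\item[(e)] \cite{RVW} For constant $\epsilon>0$ and any $2\le\Delta\le N$: an $(N-\Delta,\epsilon)$-extractor of degree $2^{\poly(\log\Delta)}$ and entropy loss $O(1)$.
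\end{enumerate}
\end{theorem}

We also need an incidence bound of the type proved by Bourgain, Katz, and Tao \cite{BKT}. The next statement is the special case of the main theorem of Jones \cite{Jon} in which the only proper subfield is $\mathbb F_2$.

\begin{theorem}\label{thm:inc}
Let $\alpha_0=1/12838$. If $\ell$ is prime and $M\le2^{\ell/2}$, then $M$ points and $M$ lines in the plane over $\mathbb F_{2^\ell}$ have $O(M^{3/2-\alpha_0})$ incidences, with an absolute hidden constant.
\end{theorem}

The field $\mathbb F_{2^\ell}$ can be constructed in time $\poly(\ell)$ for every $\ell$ \cite{Sho}. We begin by restating three of the graphs in terms of complexity.

\begin{lemma}\label{lem:basic}
There are procedures with the following properties for all $a\in\bits^N$ and all $z$.
\begin{enumerate}
\item[(i)] For $1\le\kappa\le N$, $\mathrm{Cond}(a,\kappa)$ outputs a string $b$ of length at most $2\kappa+O(\log N)$. With probability at least $1/2$,
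\[
C(b\mid z)\ge\min\{\kappa,C(a\mid z)\}-O(\log N).
\]
\item[(ii)] For $m\le N$, $\mathrm{Disp}(a,m)$ outputs $m$ bits and uses at most $c_0\log N$ random bits, where $c_0\ge1$ is absolute. For at least one seed, its output $b$ satisfies
\[
C(b\mid z)\ge\min\{m,C(a\mid z)\}-O(\log N).
\]
\item[(iii)] For constant $\rho,\epsilon\in(0,1)$, a bounded procedure outputs a string $b$ of length $m_0$, where $\Omega(N)\le m_0\le N$, such that $\E\df(b\mid z)\le\epsilon m_0$ whenever $C(a\mid z)\ge\rho N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an explicit $\kappa_1\to_\epsilon\kappa_2$ condenser with constant $\epsilon$, and let $T$ be the set of outputs of complexity below $\lfloor\kappa_2-\log(1/\epsilon)\rfloor$ given $z$. Then $|T|\le\epsilon2^{\kappa_2}$. Hence fewer than $2^{\kappa_1}$ inputs send more than a $2\epsilon$ fraction of their seeds into $T$, and these inputs are enumerable. So for a suitable constant $c$, an input with $C(a\mid z)\ge\kappa_1+c\log N$ avoids $T$ with probability at least $1-2\epsilon$.

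For (i), apply this to Theorem~\ref{thm:known}(a) with $\alpha=1$, $\epsilon=1/4$, and $\kappa_1=\kappa_2=\min\{\kappa,C(a\mid z)-\lceil c\log N\rceil\}$. If this number is negative there is nothing to prove.

For (iii), apply it to Theorem~\ref{thm:known}(d) with parameters $\rho/2$, $\epsilon/4$, $\epsilon/8$. The deficiency is at most $\epsilon m_0/4+O(1)$ except with probability $\epsilon/4$, and it never exceeds $m_0$. Also $m_0\le N$, since the output entropy is at most $\rho N/2+O(1)$.

For (ii), the seed names a threshold $\kappa\le m$ and a neighbor in the corresponding graph of Theorem~\ref{thm:known}(c). Truncation preserves dispersers, so we may assume that this graph has output length $m_\kappa$ with $\kappa-O(\log N)\le m_\kappa\le\kappa$. Pad the neighbor with zeros to length $m$. Fewer than $2^\kappa$ inputs have only neighbors of complexity below $m_\kappa-1$, and these inputs are enumerable. The threshold $\kappa=\min\{m,C(a\mid z)-\lceil c\log N\rceil\}$ therefore works for a suitable $c$.
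\end{proof}

Our first operation draws a nearly incompressible string of prescribed length from its input.

\begin{release}
For constant $\rho,\epsilon\in(0,1)$, there is a bounded procedure which maps $a\in\bits^N$ and $m\le N$ to an $m$-bit string $v$ such that
\[
C(a\mid z)\ge m+\rho N\quad\text{implies}\quad\E\df(v\mid z)\le\epsilon N.
\]
\end{release}

\begin{proof}
Run Lemma~\ref{lem:basic}(iii) with parameters $\rho/2$ and $\epsilon/3$ independently $j=\lceil m/m_0\rceil=O(1)$ times, obtaining $b_1,\dots,b_j$. Before the $i$th run we have produced fewer than $m$ bits, so $C(a\mid b_1\cdots b_{i-1},z)\ge\rho N/2$. Thus $\E\df(b_i\mid b_1\cdots b_{i-1},z)\le\epsilon m_0/3$. Since $jm_0\le2N$, the chain rule gives $\E\df(b_1\cdots b_j\mid z)\le2\epsilon N/3+O(\log N)$. Let $v$ be the first $m$ bits. Passing to a prefix increases deficiency by at most $O(\log N)$.
\end{proof}

The second operation hashes a string of low complexity. Its error is proportional to the complexity of the input, however small that is compared with the length.

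\begin{syndrome}
For constant $\epsilon\in(0,1)$, there are a constant $\rho>0$ and a bounded procedure $H$ such that $|H(a)|\le\epsilon N$ for $a\in\bits^N$, and
\[
C(a\mid z)\le\rho N\quad\text{implies}\quad\E C(a\mid H(a),z)\le\epsilon\,C(a\mid z)+O(\log N).
\]
\end{syndrome}

\begin{proof}
Write $h=C(a\mid z)$. We first give a step which keeps about a third of the length and, when $h\le N/20$, more than a third of the complexity on average.

Let $\ell$ be the least prime at least $N/3$, so $\ell=(1/3+o(1))N$. Pad $a$ and read it as a triple $(u,v,w)$ over $\mathbb F_{2^\ell}$. Let $h_1,\dots,h_5$ be the complexities, given $z$, of
\[
u,\qquad v,\qquad w,\qquad u+v+w,\qquad uv+w,
\]
and let $g$ be their maximum. Then $g\le h+O(\log N)$. Let $S$ be the set of field elements of complexity at most $g$ given $z$. Triples in $S^3$ with $uv+w\in S$ correspond to incidences between points $(u,uv+w)\in S^2$ and lines with coefficients $(v,w)\in S^2$. They are enumerable, and Theorem~\ref{thm:inc} with $M=2^{2g+2}\le2^{\ell/2}$ bounds their number. So $h\le(3-2\alpha_0)g+O(\log N)$, and with $\omega=2\alpha_0/9$,
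\begin{equation}\label{eq:gain}
g\ge(1/3+\omega)h-O(\log N).
\end{equation}

Put $\Sigma=h_1+h_2+h_3+h_4-4h/3$. Any three of the first four elements determine $a$. Hence $\Sigma\ge-O(\log N)$, and $h_i\le h/3+\Sigma+O(\log N)$ for $i\le4$. By \eqref{eq:gain},
\[
\Sigma\ge\omega h-O(\log N)\qquad\text{or}\qquad h_5\ge(1/3+\omega)h-O(\log N).
\]
Fix a positive dyadic $\theta\le\omega/4$. Output the fifth element with probability $\theta$, and otherwise a uniformly chosen one of the first four. The expected complexity is $(1-\theta)(h/3+\Sigma/4)+\theta h_5$. Up to $O(\log N)$, this is at least $(1/3+\omega/8)h$ in the first case and $(1/3+\theta\omega)h$ in the second. In both it is at least $\mu h/3-O(\log N)$, where $\mu=1+3\theta\omega>1$.

Compose this step $j$ times with independent seeds, for a constant $j$, and put $\rho=3^{-j}/40$. If $h\le\rho N+O(1)$, each intermediate string has length at least $3^{-j}N$ and complexity at most $h+O(\log N)$, so the analysis applies each time. The result $b$ has length at most $2\cdot3^{-j}N$, and by the rule for images,
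\[
\E C(a\mid b,z)\le\bigl(1-(\mu/3)^j\bigr)h+O(\log N).
\]
Let $H(a)$ concatenate $q=\lfloor\epsilon3^j/2\rfloor$ independent such results. Applying the last inequality $q$ times, with the earlier results added to the condition, gives
\[
\E C(a\mid H(a),z)\le\exp\bigl(-q(\mu/3)^j\bigr)h+O(\log N).
\]
Since $\mu>1$, the coefficient of $h$ is below $\epsilon$ when $j$ is large.
\end{proof}

The third operation is deterministic. It uses a short string to remove deficiency from a long one.

\begin{smoothing}
There are polynomial-time maps $G\colon\bits^\ell\to\bits^N$, for all $\ell$ and $N$, such that whenever $u\in\bits^N$, $y\in\bits^\ell$, and $\df(uy\mid z)\le\ell/3$,
\[
\df(u\oplus G(y)\mid z)\le\df(y\mid u,z)+O(\log(N+\ell)).
\]
\end{smoothing}

\begin{proof}
Let $G$ be the powering generator of \cite{AGHP}, for which every nonempty parity of the output has bias at most $\beta=N2^{-\lfloor\ell/2\rfloor}$. Write $L=\log(N+\ell)$ and $a=\df(u\oplus G(y)\mid z)$. Since $u\oplus G(y)$ and $y$ determine $u$, we have $a\le\ell/3+O(L)$.

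The set $T$ of $N$-bit strings with deficiency at least $a$ is enumerable and has density $\tau<2^{1-a}$. Put $f(u')=\Pr_{y'}[u'\oplus G(y')\in T]$. This function has mean $\tau$ and, by Parseval's identity, variance at most $\beta^2\tau$. By Chebyshev's inequality, the enumerable set $\{u':f(u')>2^{2-a}\}$ has density at most $\beta^22^{a-1}$.

If $u$ is outside this set, then $y$ belongs to a set of density at most $2^{2-a}$ which is enumerable given $u$. So $\df(y\mid u,z)\ge a-O(L)$, as required. If $u$ is inside, then $\df(u\mid z)\ge\ell-a-O(L)\ge2\ell/3-O(L)$. But $\df(u\mid z)\le\ell/3+O(L)$. Hence $\ell=O(L)$, so $a\le O(L)$ and the conclusion holds again.
\end{proof}

\section{Compression with a logarithmic seed}\label{sec:comp}

We next compress a string of complexity $k$ to $k$ bits, losing $O(\log n)$ bits of complexity. The procedure $\mathrm{Disp}$ already does this for one seed in $\poly(n)$. In Section~\ref{sec:main} the seed will come from the input itself, and this requires successful seeds to have density $n^{-\eta}$ for an arbitrarily small $\eta$.

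We build the output in at most $\log n$ rounds, each of which supplies half of the missing bits and uses a constant number of random bits. The Release Lemma can supply $r$ bits only from a string of length $O(r)$. We must therefore keep the missing information in shorter and shorter strings, which we call \emph{bags}. Each shortening leaves some information behind, and the amount left in an early round exceeds the entire length of a late bag. So we retain the older bags, and in every round use one common seed to move their leftover information toward the short end.

\begin{descent}
For constant $\gamma,\eta\in(0,1)$, there is a procedure which maps $x\in\bits^n$ and $k\le n$ to a string $Z$ with $k-n^\gamma\le|Z|\le k$ such that, whenever $C(x\mid z)=k\pm O(\log n)$,
\[
\Pr[\df(Z\mid z)\le n^\gamma]\ge n^{-\eta}/2.
\]
\end{descent}

\begin{proof}
We suppress the condition $z$. If $k\le n^\gamma$, output the empty string. Otherwise choose constants in the following order.
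\begin{itemize}
\item Take $\theta>0$ with $1-3\theta\ge2^{-\eta}$, a power of two $Q\ge12/\theta$, and $\zeta=1/(30Q)$.
\item Put $\lambda=2^{\gamma/2}$, and take an integer $s\ge1$ with $\lambda^{1-s}\le\theta/10$.
\item Take $H$ and $\rho$ from the Syndrome Lemma with $\epsilon=\min\{2^{-s-2},\theta/1000\}$, and an integer $A\ge\max\{8,2/\rho\}$.
\item Use the Release Lemma with $1/(40A)$ and $\theta\zeta/(16A)$ in place of its $\rho$ and $\epsilon$.
\end{itemize}
Put $r_t=\lfloor k/2^t\rfloor$. Let $b_0$ be the least power of two at least $Ak$, and put $b_i=b_0/2^i$. Then $Ar_t\le b_t\le4Ar_t$ whenever $r_t\ge1$.

\medskip\noindent\emph{The procedure.}
At time $t$ we hold a string $Z$ of length $k-r_t$ and bags $B_i$ of length $b_i$ for $1-s\le i\le t$. For $i>t$, let $B_i$ be empty. At time $0$ the string $Z$ is empty, and all the bags are zero-padded copies of a single output of $\mathrm{Cond}(x,k)$. Bags with $i\le0$ never change.

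While $r=r_t$ exceeds $n^\gamma$, put $r'=r_{t+1}$ and $\ell=\lfloor r/(4Q)\rfloor$, and perform the following round with fresh random bits.
\begin{enumerate}
\item Release $m=r-r'+Q\ell$ bits from $B_t$. Write them as $V=V_0Y$, where $|V_0|=r-r'$ and $Y=Y_1\cdots Y_Q$ consists of $\ell$-bit blocks.
\item Put $W=ZV_0$. Choose $j\in[Q]$ uniformly, and replace $Z$ with $Z'=W\oplus G(Y_j)$.
\item Choose one seed for $H$. Simultaneously for $1\le i\le t+1$, replace $B_i$ with the concatenation
\[
B_i'=Y\,B_{i+1}\,H(B_{i-s}),
\]
padded to length $b_i$.
\end{enumerate}
The three parts of $B_i'$ have lengths at most $b_i/4$, $b_i/2$, and $b_i/4$, so they fit. When $r_t\le n^\gamma$, output $Z$. There are at most $\log n$ rounds, so the time is polynomial and the seed has length $O(\log n)$. In particular, all the $O(\log n)$ terms below are uniform in $t$ and $i$.

\medskip\noindent\emph{The invariant.}
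Define
\[
e_i=C(x\mid Z,B_i),\qquad\Phi=\sum_{i=1}^t\lambda^{t-i}e_i,
\]
and call the state at time $t$ \emph{good} if
\[
\df(Z)\le\zeta r_t\qquad\text{and}\qquad\Phi\le r_t/10.
\]
The initial state is good. With probability at least $1/2$, the call to $\mathrm{Cond}$ gives $C(x\mid B_0)=O(\log n)$. Assume that it does. Then $e_i=O(\log n)$ for $i\le0$ at all times. We show that a round which starts in a good state ends in a good state with probability at least $1-3\theta$. The lemma follows, since $(1-3\theta)^{\log n}\ge n^{-\eta}$.

Fix a good state with $r>n^\gamma$. The rule for images gives $C(x\mid Z)=r+\df(Z)\pm O(\log n)$. Thus every $e_i$ is at most $3r/2$. Since $e_t\le r/10$, it also gives
\[
C(B_t\mid Z)\ge9r/10-O(\log n)\ge m+b_t/(40A),
\]
where we used $m\le3r/4+1$ and $b_t\le4Ar$.

\medskip\noindent\emph{Deficiency.}
The Release Lemma applies with condition $Z$ and yields $\E\df(V\mid Z)\le\theta\zeta r/4$. Deficiencies are bounded below by a constant, so Markov's inequality shows that $\df(V\mid Z)\le\zeta r/2$ except with probability $\theta$. In that event,
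\[
\df(WY)=\df(ZV)\le2\zeta r\le\ell/3
\]
and
\[
\sum_{j=1}^Q\df(Y_j\mid W)\le\df(Y\mid W)+O(\log n)\le2\zeta r+O(\log n).
\]
At most $12\le\theta Q$ of these terms exceed $\zeta r/4$. For any other $j$, the Smoothing Lemma gives $\df(Z')\le\zeta r/4+O(\log n)\le\zeta r'$. So the first half of the invariant fails with probability at most $2\theta$.

\medskip\noindent\emph{Leftover information.}
Primes denote values after the round. Fix $1\le i\le t+1$. From $Z'$, $B_i'$, and $O(\log n)$ bits we can recover $Y$, $B_{i+1}$, and $H(B_{i-s})$, and then $Z$. Describing first $B_{i-s}$ and then $x$, we get
\[
e_i'\le C(B_{i-s}\mid H(B_{i-s}),Z,B_{i+1})+e_{i-s}+O(\log n).
\]
Since $B_{i-s}$ is computable from $x$ and $O(\log n)$ bits, and $i-s\le t$,
\[
C(B_{i-s}\mid Z,B_{i+1})\le e_{i+1}+O(\log n)\le2r\le\rho b_{i-s}.
\]
The condition $(Z,B_{i+1})$ was fixed before the round, so the Syndrome Lemma gives
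\[
\E e_i'\le e_{i-s}+\epsilon e_{i+1}+O(\log n).
\]
Multiply by $\lambda^{t+1-i}$ and sum over $i$. By linearity of expectation, it does no harm that the bags share a seed. We obtain
\[
\E\Phi'\le(\lambda^{1-s}+\epsilon\lambda^2)\Phi+\epsilon(\lambda e_{t+1}+e_{t+2})+O(\lambda^t\log n).
\]
Here $\lambda^2\le2$, and $\lambda^t\log n\le n^{\gamma/2}\log n=o(r)$. Our choice of constants gives $\E\Phi'\le\theta r/50$. Since $r'/10\ge r/30$, the second half of the invariant fails with probability at most $\theta$.
\end{proof}

What remains is a problem of size $O(n^\gamma)$, for which we can afford to guess seeds for $\mathrm{Disp}$.

\begin{compression}
For constant $\eta\in(0,1)$, there is a procedure $P$ which maps $x\in\bits^n$ and $k\le n$ to a $k$-bit string such that, whenever $C(x\mid z)\ge k$, we have $\df(P(x,k)\mid z)\le O(\log n)$ with probability at least $n^{-\eta}$.
\end{compression}

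\begin{proof}
Add to $z$ all but the last $k$ bits of a shortest description of $x$ given $z$. Then $C(x\mid z)=k\pm O(\log n)$, and no deficiency decreases by more than a constant. It suffices to treat this new condition, which we again suppress.

Put $\gamma=\eta/(8c_0)$ and $R=\lceil n^\gamma\rceil$. Run the Descent Lemma with parameters $\gamma$ and $\eta/4$. If it succeeds, then $C(x\mid Z)\le2R+O(\log n)\le3R$. Form $X$ by appending to $Z$ the string $\mathrm{Cond}(x,3R)$, padded to $7R$ bits. By Lemma~\ref{lem:basic}(i) with condition $Z$, with probability at least $1/2$ we have $C(X)\ge k-O(\log n)$. Since $k\le|X|\le k+7R$, this implies $\df(X)\le8R$.

Write $X=uv$ with $|v|=\min\{|X|,40R\}$. Note that $0\le k-|u|\le|v|$. If $u$ is empty, let $u'$ be empty. Otherwise compute $y=\mathrm{Disp}(v,27R)$ and $u'=u\oplus G(y)$. In this case $C(v\mid u)\ge27R$, so some seed gives $\df(y\mid u)\le O(\log n)$. For that seed $\df(uy)\le9R=|y|/3$, and the Smoothing Lemma gives $\df(u')\le O(\log n)$.

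In either case $u'$ and $v$ determine $X$ with $O(\log n)$ further bits, so $C(v\mid u')\ge k-|u|-O(\log n)$. Compute $v'=\mathrm{Disp}(v,k-|u|)$ and output $u'v'$. Some seed gives $\df(v'\mid u')\le O(\log n)$, and hence $\df(u'v')\le O(\log n)$. All steps succeed with probability at least
\[
\tfrac14\,n^{-\eta/4}(40R)^{-2c_0}=\Omega(n^{-\eta/2}),
\]
which exceeds $n^{-\eta}$ for large $n$.
\end{proof}

\section{Explicit dispersers and short lists}\label{sec:main}

We now obtain the seed for $P$ from the input. We split $x$ at a place where only $O(\log n)$ bits of complexity remain, compress the part before the split, and take the seed from a block after it. A block of length $L$ costs about $L$ trials to produce a good seed. We can arrange, however, that such a block starts at one of about $n/L$ positions.

\begin{lemma}\label{lem:hit}
Let $\eta\in(0,1)$ be constant, $1\le\sigma=O(\log n)$, and $1\le L\le n$. There is an explicit graph from $\bits^L$ to $\bits^\sigma$ of degree $L\cdot n^{O(\eta)}$ such that, for every $T\subseteq\bits^\sigma$ of density at least $n^{-\eta}$, fewer than $2^{2\sigma}$ inputs have no neighbor in $T$. For large $n$, the constant in the exponent is absolute.
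\end{lemma}

\begin{proof}
If $L<2\sigma$, any graph works. Otherwise apply Theorem~\ref{thm:known}(a) with $\alpha=1/\eta$, $\kappa=2\sigma$, and $\epsilon=n^{-\eta}/3$. The degree is at most $Ln^{4\eta}$ and the output length is $O(\log n)$. Follow this with the extractor of Theorem~\ref{thm:known}(b) for the same $\kappa$ and $\epsilon$, whose degree is $n^{O(\eta)}$. On any $2^{2\sigma}$ inputs the final output is within $2\epsilon<n^{-\eta}$ of uniform, so it meets $T$.
\end{proof}

\begin{lemma}\label{lem:list}
For every $\delta>0$, there is a polynomial-time algorithm which maps $x\in\bits^n$ and $k\le n$ to a list of $O(n^{1+\delta})$ strings of length $k$ such that, for every $z$ with $C(x\mid z)\ge k$, some listed string $p$ has $\df(p\mid z)\le O(\log n)$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Take $P$ from the Compression Theorem for a small constant $\eta$. Adding unused bits if necessary, let its seed length be $\sigma=O(\log n)$ for all target lengths. Put $\Lambda=\lceil n^\eta\rceil$, $J=\lceil1/\eta\rceil$, and $k'=\max\{0,k-c\lceil\log n\rceil\}$, where the integer $c$ will be chosen last. Write $x(i,i']$ for bits $i+1$ through $i'$ of $x$. Let $\nu_j(i)$ be the least multiple of $\Lambda^{j+1}$ greater than $i$, or $n$ if that is smaller.

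For each $0\le j<J$ and each multiple $i$ of $\Lambda^j$ with $0\le i<n$, do the following. Let $u$ be $x(0,i]$ padded to length $n$, and let $v=x(i,\nu_j(i)]$. Use each neighbor of $v$ in the graph of Lemma~\ref{lem:hit} as a seed for $P(u,k')$, and list the result padded to length $k$. The list has size at most
\[
\sum_{j<J}\lceil n/\Lambda^j\rceil\cdot\min\{n,\Lambda^{j+1}\}\cdot n^{O(\eta)}=n^{1+O(\eta)},
\]
which is $O(n^{1+\delta})$ for small $\eta$.

Suppose that a pair $(u,v)$ has $C(u\mid z)\ge k'$. Call a seed successful if it achieves the deficiency bound of the Compression Theorem for $P(u,k')$. Successful seeds have density at least $n^{-\eta}$. The unsuccessful ones are enumerable from $u$, $z$, and $O(\log n)$ bits, because failure is witnessed by a short description. So the blocks of length $|v|$ with no successful neighbor form an enumerable set of size below $2^{2\sigma}$. Consequently there is a threshold $w=O(\log n)$, independent of $c$, such that the list contains a suitable string provided that some pair satisfies
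\begin{equation}\label{eq:pair}
C(u\mid z)\ge k'\qquad\text{and}\qquad C(v\mid x(0,i],z)\ge w.
\end{equation}
We may take $w\ge\log n$.

It remains to find such a pair. Put $h(i)=C(x\mid x(0,i],z)$. Starting from any position $i_0$, define $i_{j+1}=\nu_j(i_j)$. Then $i_J=n$, and each $i_j<n$ is a multiple of $\Lambda^j$. For an absolute constant $c_1$,
\begin{equation}\label{eq:blocks}
h(i_0)\le\sum_{j<J}C\bigl(x(i_j,i_{j+1}]\bigm|x(0,i_j],z\bigr)+c_1J\log n.
\end{equation}
Put $\Theta=Jw+c_1J\log n$. If $h(0)<\Theta$, then $k=O(\log n)$ and any entry works. Otherwise let $i_0$ be the last position with $h(i_0)\ge\Theta$. Then $i_0<n$ and $h(i_0)\le h(i_0+1)+O(1)\le\Theta+O(1)$.

By \eqref{eq:blocks}, some block $x(i_j,i_{j+1}]$ has conditional complexity at least $w$. This block is nonempty, so the algorithm considers it. The corresponding $u$ extends $x(0,i_0]$, and hence
\[
C(u\mid z)\ge C(x\mid z)-h(i_0)-O(\log n)\ge k-O(\log n),
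\]
with a constant independent of $c$. Choosing $c$ large enough gives \eqref{eq:pair}.
\end{proof}

\begin{main}
Let $\delta,\epsilon\in(0,1)$ be constant. For all $k\le n$, there are explicit $(k,\epsilon)$-dispersers on $n$-bit inputs
\begin{enumerate}
\item[(i)] with degree $O(n^{1+\delta})$ and entropy loss $O(\log n)$, and
\item[(ii)] with degree $\poly(n)$ and entropy loss at most $\delta\log n+O(1)$.
\end{enumerate}
\end{main}

\begin{proof}
We may assume that $n$ is large and $k\ge1$. Let $S$ be any set of $2^k$ inputs.

(i) Join each $x$ to its list from Lemma~\ref{lem:list}, with $\delta/2$ in place of $\delta$. Let $z$ encode the set $T$ of neighbors of $S$. Some $x\in S$ has $C(x\mid z)\ge k$, so some member of $T$ has complexity at least $k-O(\log n)$ given $z$. Every member has complexity at most $\log|T|+O(1)$. Hence $|T|\ge2^{k-\Delta}$ for some $\Delta=O(\log n)$ independent of $S$. If $k\le\Delta$, the trivial graph with one edge per input and one output suffices. Otherwise compose with the extractor of Theorem~\ref{thm:known}(e). This multiplies the degree by $n^{o(1)}$, leaves at least $k-O(\log n)$ output bits, and covers a $1-\epsilon$ fraction of the outputs.

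(ii) Use the Compression Theorem with $\eta=\delta$, and write $P_s(x)$ for $P(x,k-1)$ with seed $s\in\bits^\sigma$. Let $z$ encode $S$. At least half of the members of $S$ have $C(x\mid z)\ge k-1$. So at least an $n^{-\delta}/2$ fraction of the pairs $(x,s)$ have $C(P_s(x)\mid z)\ge k-O(\log n)$. On the other hand, at most $2^k/F$ values have more than $F$ preimages in $S$ under $P_s$, and these values have complexity at most $k-\log F+O(\log n)$. Thus, for a suitable $F=\poly(n)$, each of the pairs just counted has at most $F$ strings $x'\in S$ with $P_s(x')=P_s(x)$.

Let $q$ be the least power of two at least $2nF$, and read the bits of $x$ as the coefficients of a polynomial over $\mathbb F_q$. Consider the graph with seeds $(s,t)\in\bits^\sigma\times\mathbb F_q$ and outputs
\[
\bigl(s,\ t,\ P_s(x),\ x(t)\bigr).
\]
For each counted pair $(x,s)$ and at least half of all $t$, no other member of $S$ has the same output. Writing $D=2^\sigma q$ for the degree, we see that $S$ has at least $2^kDn^{-\delta}/4$ neighbors among $2^{k-1}Dq$ outputs. Their density is at least $2^{-\Delta}$ for $\Delta=\lceil\log(2qn^\delta)\rceil=O(\log n)$. Composing with Theorem~\ref{thm:known}(e) gives a disperser of polynomial degree and loss at most $\delta\log n+O(1)$.
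\end{proof}

We return to descriptions. In the remaining statements, $n=|x|\ge2$.

\begin{corollary}\label{cor:muchnik}
Let $\delta>0$. For all strings $x$ and $y$, there is a string $p$ with
\begin{enumerate}
\item[(i)] $C(x\mid p,y)=O(\log n)$,
\item[(ii)] $|p|=C(x\mid y)$, and
\item[(iii)] $C^{\poly(n)}(p\mid x)\le(2+\delta)\log n+O(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $k=C(x\mid y)$. If $k>n$, pad $x$ with $O(1)$ zeros. Otherwise take $p$ from Lemma~\ref{lem:list} with $z=y$. The rule for images gives (i). The lists for all $k\le n$ together have $O(n^{2+\delta})$ entries, and the position of $p$ among them gives (iii).
\end{proof}

The decoder's advice can be made the tail of an optimal description. For this we use the greedy online matching argument of \cite{MRS,BMVZ}.

\begin{corollary}\label{cor:list}
For every $\delta>0$, there is a polynomial-time function which maps each string $x$ to a list of size $O(n^{2+\delta})$ with the following property. For every $y$, some listed string $p$ has an extension $pq$ such that
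\[
U(pq,y)=x,\qquad|pq|\le C(x\mid y)+O(1),\qquad|q|=O(\log n).
\]
\end{corollary}

\begin{proof}
Fix $c$ such that $C(x\mid y)+2\le n+c$ always holds. For each \emph{level} $j$ with $2\le j\le n+c$, put $\kappa=j-3-2\lceil\log n\rceil$. If $0\le\kappa\le n$, let $L_j(x)$ consist of the neighbors of $x$ in the $(\kappa,1/2)$-disperser of part (i), truncated if necessary to $\kappa$ bits. Otherwise let $L_j(x)$ contain just the empty string. At level $j$, join $x$ to all $(j+1)$-bit extensions of members of $L_j(x)$. In every case an extension adds $O(\log n)$ bits.

Any $2^{j-2}$ strings have at least $2^j$ neighbors at level $j$. Indeed, since $\sum_n1/(2n^2)<1$, some length $n$ is shared by at least $2^{j-3}/n^2\ge2^\kappa$ of them, and the strings of that length reach half of $\bits^{j+1}$.

Given $y$, run $U(w,y)$ on all $w$ in parallel. When an output $x$ with $|x|\ge2$ appears and $|w|+2\le|x|+c$, submit $x$ to level $|w|+2$. Each level ignores repeated submissions. It assigns a newly submitted string an unused neighbor if there is one, and otherwise rejects the string and submits it to the level below.

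We claim that at every moment, level $j$ has rejected fewer than $2^{j-2}$ strings. Only finitely many levels have been used, so we may argue by downward induction. Level $j$ has received at most $2^{j-2}$ strings directly and fewer than $2^{j-1}$ from above. It has therefore used fewer than $2^j$ vertices. But $2^{j-2}$ rejected strings would have at least $2^j$ neighbors, all used. This proves the claim, and in particular level $2$ rejects nothing.

So every $x$ is assigned a neighbor of length at most $C(x\mid y)+3$. Let $M(w,y)$ run this process and output the string assigned to $w$, and let $\pi$ be the prefix with which $U$ simulates $M$. The strings $\pi p'$ with $p'\in\bigcup_jL_j(x)$ form the required list.
\end{proof}

\section{How short can the list be?}\label{sec:lower}

The quadratic lower bound of \cite{BMVZ} concerns complete descriptions. We adapt it to allow advice for the decoder.

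\begin{theorem}\label{thm:lower}
Suppose that a computable function maps each $x$ to a list containing a string $p$ with $|p|\le C(x)+O(\log n)$ and $C(x\mid p)=O(\log n)$. Then its longest list on $n$-bit inputs has size $\Omega(n^2/\log^2n)$.
\end{theorem}

\begin{proof}
Call this size $L$. Put $b=a\lceil\log n\rceil$ for a large integer constant $a$, and let $n$ be large compared with $a$. The string $p$ in the hypothesis satisfies $C(p)\ge C(x)-b$, and its length is within $b$ of $C(x)$.

Choose $\Omega(n/b)$ equally spaced integers $k\in[n/4,n/2]$ whose windows $[k-2b,k+2b]$ are disjoint. For each $x$, some window contains the lengths of at most $D=O(Lb/n)$ list entries. Let the \emph{type} of $x$ consist of the first such $k$ together with the sequence of $4b$-bit prefixes of those entries. There are at most $n2^{4bD+1}$ types.

Suppose that $4bD\le n/4$. Then some type is shared by at least $2^{n/2}\ge2^k$ strings. The first such type, and its first $2^k$ strings, are computable from $n$ and $a$. One of these strings $x$ has $k\le C(x)\le k+b$, so the length of its $p$ lies in the window of $k$. Now $p$ is determined by $n$, $a$, its position among the at most $D$ entries in that window, and its remaining $|p|-4b\le k-2b$ bits. Hence $C(p)\le k-2b+O(\log n)<C(x)-b$, a contradiction. So $D>n/(16b)$ and $L=\Omega(n^2/b^2)$.
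\end{proof}

The list in Corollary~\ref{cor:list} satisfies the hypothesis. So does the list of all outputs of the short, time-bounded programs in Corollary~\ref{cor:muchnik}(iii). The number $2$ is therefore optimal in both corollaries.

The $O(\log n)$ missing bits arise because Lemma~\ref{lem:list} discards the complexity after the split, and enough must remain there to supply a seed. We do not know how to achieve both parts of the Explicit Disperser Theorem in a single graph, nor whether complete descriptions admit polynomial-time lists of size $n^{2+\delta}$.

\end{document}
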